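# Magnetic oscillations from Fermi arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tight-binding slab of a Weyl semimetal in a constant magnetic field. We prove that its density of states near the nodal energy is carried by levels obeying the Bohr–Sommerfeld rule for Weyl orbits predicted by Potter, Kimchi and Vishwanath. The phase offset in that rule, which was expected to be constant, contains in general an explicit multiple of the logarithm of the field.

## 1. Introduction and statement of results

Our aim is to determine the density of states of a slab of Weyl semimetal in a weak magnetic field, and to derive from it the quantization rule for *Weyl orbits*.

The bulk bands of a Weyl semimetal meet the Fermi level only at conical points, called nodes. Each surface carries a *Fermi arc* [WTVS], a curve of surface states joining the projections of two nodes. An arc is not closed, so Onsager's rule does not apply to it. Potter–Kimchi–Vishwanath [PKV] proposed that a slab still has closed orbits. An electron follows the top arc, crosses the bulk in the chiral Landau level [NN] of one node, follows the bottom arc, and returns in the chiral level of the other node.

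In the form given by Zhang–Bulmash–Hosur–Potter–Vishwanath [Z+, (5), (6)], the predicted levels satisfy

$$\frac{S+TE}{h}+L\,\big(t_2(E)-t_1(E)\big)=2\pi(m+\gamma),\qquad m\in\mathbb Z. \tag{1.1}$$

Here $h$ is the flux through a unit cell, $L$ the number of layers, $S$ the area enclosed by the arcs and $T/h$ the time spent on them. The $t_j(E)$ are the wave numbers of the chiral levels, and $\gamma$ is a constant. This picture is used to interpret experiments such as [M+].

The derivation of (1.1) is formal at the four ends of the arcs, where the gap between surface and bulk states closes. In [Z+, note 17] the ends are presumed to contribute a constant phase. In [PKV] they are argued to shorten each arc by an undetermined multiple of $\sqrt h$.

The rule has been tested on particular models in those papers, by Borchmann–Pereg-Barnea [BP], and by Bauer–Buccheri–De Martino–Egger [BBDE], who compute a half-space reflection phase. The existence of Fermi arcs is a theorem, see Thiang [Th]. Rigorous results on magnetic oscillations were given by Helffer–Sjöstrand [HS] for closed Fermi curves and by Becker–Zworski [BZ] for graphene. We know of no proof of (1.1) for any model.

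We consider general lattice Hamiltonians with two nodes, any number of bands and arbitrary surface potentials, under the hypotheses (H1)–(H3) of §2. The energies lie below the first non-chiral Landau band, that is $|E|<\varepsilon_*\sqrt h$. The thickness satisfies

$$h^{-1/2}(\log h)^2\le L\le h^{-N_0}, \tag{1.2}$$

with $N_0$ arbitrary. Let $\rho$ be the density of states per unit area. Theorem 1 shows that, for $E/\sqrt h$ away from a discrete set $\mathcal E$,

$$\rho(f)=\frac h{2\pi}\sum_m f(E_m)+\mathcal O(h^\infty\|f\|_{C^\alpha}),\qquad \Phi(E_m)=2\pi m+o(1), \tag{1.3}$$

where

$$\Phi(E)=\frac{S+TE}{h}+L\,\big(t_2(E,h)-t_1(E,h)\big)+\nu\log h+\Theta\Big(\frac E{\sqrt h}\Big). \tag{1.4}$$

The function $\Theta$ is continuous and independent of $h$ and $L$, and the constant $\nu$ is given by (2.5). Each level is thus located to within a vanishing fraction of the level spacing.

When the field is aligned with the cones, Theorem 2 shows that $\nu=0$ and $\mathcal E=\emptyset$. If in addition the cones are untilted, it gives a formula for $\Theta$. For isotropic cones the constant left open in [PKV] turns out to be $-\sqrt2\,\zeta(\frac12)\approx2.065$. In §7.2 we show that $\nu\ne0$ for a two-band model in a slanted field. In that case (1.1) holds for no constant $\gamma$.

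The proof splits the orbit into two bulk channels (§4), two arcs and four corners (§5). We do not need to solve the corner problem explicitly. Conservation of current and compactness give all the information required.

**Notation.** We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $h$ and $L$, and $\mathcal O(h^\infty)$ for a quantity bounded by every power of $h$. Inner products are linear in the first argument, $\sigma_l$ are the Pauli matrices, $D_y=-i\partial_y$, and $\{a,b\}=\partial_\xi a\,\partial_xb-\partial_xa\,\partial_\xi b$.

## 2. Weyl semimetals and Fermi arcs

Let $k=(x,\xi)\in\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$. Let $A,B,V^\pm$ be smooth $N\times N$ matrix functions of $k$, with $B$ and $V^\pm$ Hermitian. The slab Hamiltonian is

$$(H_L(k)u)_n=Au_{n+1}+Bu_n+A^*u_{n-1}+\delta_{n1}V^+u_1+\delta_{nL}V^-u_L, \tag{2.1}$$

for $1\le n\le L$, with $u_0=u_{L+1}=0$. The bulk symbol is $H(k,t)=Ae^{it}+B+A^*e^{-it}$.

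The top half-space operator $H^+(k)$ is (2.1) with $L=\infty$. The bottom one, $H^-(k)$, is obtained from it by exchanging $A$ with $A^*$ and replacing $V^+$ by $V^-$. We assume the following.

**(H1)** $H(k,t)$ is invertible except at two points $(k_j,t_j)$, with $k_1\neq k_2$. There its kernel $K_j$ has dimension 2. The compression $\mathfrak h_j(k,t)$ of $dH(k_j,t_j)$ to $K_j$ satisfies $\det\mathfrak h_j<0$ on $\mathbb R^3\setminus0$.

**(H2)** $\ker H^\pm(k_j)=0$ in $\ell^2$. The set $\gamma^\pm=\{k:\ker H^\pm(k)\ne0\}$ is connected, and on it $0$ is a simple eigenvalue $\lambda^\pm(k)$ with $d\lambda^\pm\ne0$.

**(H3)** The closure of $\gamma^+\cup\gamma^-$ lies in the interior of a smoothly embedded closed disc $\Omega\subset\mathbb T^2$.

Hypothesis (H1) says that the nodes are of type I. It implies that $\|H(k,t)^{-1}\|$ is bounded by a multiple of the inverse distance to the nodes. We put $J_j=\mathfrak h_j(0,1)$.

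The determinant is a Lorentzian form on Hermitian $2\times2$ matrices, and the maps $X\mapsto G^*XG$, $G\in SL_2(\mathbb C)$, form the restricted Lorentz group. The range of $\mathfrak h_j$ is a spacelike 3-plane. Hence for some $G$, and in suitable linear symplectic coordinates,

$$G^*\mathfrak h_jG=b(\sigma_1x+\sigma_2\xi)+t(c_1\sigma_1+c_2\sigma_2+c_3\sigma_3),\qquad b>0,\quad c_3\ne0. \tag{2.2}$$

Writing $G^*G=G_0+\sum_l G_l\sigma_l$, we define

$$v_j=\frac{c_3}{G_0+G_3},\qquad \varepsilon_j=\frac{\sqrt2\,b}{G_0},\qquad\varepsilon_*=\min_j\varepsilon_j. \tag{2.3}$$

**Lemma 2.1.** *Near $k_j$ there are smooth real functions $\lambda,\kappa,\tau$, equal to $0,0,t_j$ at $k_j$, and a smooth solution of $H^+(k)\psi=\lambda(k)\psi$ of the form*

$$\psi_n(k)=e^{(i\tau(k)-\kappa(k))n}w(k)+\mathcal O(e^{-\delta n}),\qquad\delta>0. \tag{2.4}$$

*The remainder estimate holds with all $k$-derivatives. The vector $w_j=w(k_j)$ is a unit vector in $K_j$ with $\langle J_jw_j,w_j\rangle=0$. Near $0$, the operator $H^+(k)$ has the single simple eigenvalue $\lambda(k)$ if $\kappa(k)>0$, and no eigenvalue otherwise. Finally, $v_j\{\lambda,\kappa\}(k_j)<0$.*

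*Proof.* For small $\delta$, the only zero of $\det H(k_j,t)$ in $|\operatorname{Im}t|\le\delta$ is a double zero at $t_j$. Up to finite rank, $H^+(k_j)$ is a block Toeplitz operator. It is therefore Fredholm on $e^{\pm\delta n}\ell^2$, with indices differing by 2. By duality these indices are opposite, so the index on the larger space is 1. By (H2) the operator is onto there. For real $(k,E)$ near $(k_j,0)$, the kernel of $H^+(k)-E$ in $e^{\delta n}\ell^2$ is thus a line depending smoothly on $(k,E)$.

The implicit function theorem gives smooth maps $Z:K_j\to\mathbb C^N$, close to the inclusion, and $\mathcal T:K_j\to K_j$, such that

$$AZe^{i\mathcal T}+(B-E)Z+A^*Ze^{-i\mathcal T}=0,$$
$$\mathcal T=t_j+J_j^{-1}\big(E-\mathfrak h_j(k-k_j,0)\big)+\mathcal O(E^2+|k-k_j|^2).$$

The sequences $Ze^{in\mathcal T}w$ are all the solutions on $\mathbb Z$ with wave numbers in the strip. A contour shift shows that a generator of the kernel equals $Ze^{in\mathcal T}w+\mathcal O(e^{-\delta n})$, and $w\neq0$ by (H2).

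The conserved current $i\langle Au_{n+1},u_n'\rangle-i\langle u_n,Au'_{n+1}\rangle$ defines a Hermitian form $\mathcal J$ on $K_j$. It is close to $\langle J_j\cdot,\cdot\rangle$, so it has signature $(1,1)$, and $\mathcal T$ is $\mathcal J$-self-adjoint. The boundary condition gives $\mathcal J(w,w)=0$.

The generator lies in $\ell^2$ exactly when $w$ is an eigenvector of $\mathcal T$ with eigenvalue in the upper half-plane. The $\mathcal J$-orthogonal complement of $w$ is $\mathbb Cw$, so $w$ is an eigenvector exactly when

$$0=\mathcal J(\mathcal Tw,w)=E-\langle\mathfrak h_j(k-k_j,0)w_j,w_j\rangle+\mathcal O(E^2+|k-k_j|^2).$$

This real equation defines $E=\lambda(k)$. We call the corresponding eigenvalue $\tau+i\kappa$, and obtain (2.4).

If $d\lambda$ and $d\kappa$ both vanished on a vector $k\ne0$, then $\mathfrak h_j(k,d\tau(k))w_j=0$, contrary to (H1). So $\{\lambda,\kappa\}(k_j)\ne0$. Its sign records whether the Hamilton field of $\langle\mathfrak h_j(k,0)w_j,w_j\rangle$ points towards $\kappa>0$. The sign is unchanged by the congruence (2.2) and by deforming $c_1,c_2,w_j$. For $c_1=c_2=0$ and $w_j=(1,1)/\sqrt2$ we find $\lambda=bx$ and $\kappa=b\xi/c_3$, so that $\{\lambda,\kappa\}=-b^2/c_3$. ∎

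The lemma applies to $H^-$ with $t$ and $v_j$ replaced by $-t$ and $-v_j$. Hence the closure of $\gamma^\pm$ is a smooth embedded arc joining the nodes, and $\lambda^\pm$ is smooth near it.

We orient $\gamma^\pm$ by the Hamilton flow of $\lambda^\pm$. The last assertion of the lemma shows that $v_1v_2<0$, and we label the nodes so that $v_1<0<v_2$. Then $\gamma^+$ runs from $k_1$ to $k_2$ in a time $T^+$, and $\gamma^-$ runs back in a time $T^-$. Let $\nu_j^\pm$ be the value of $d\tau/d\kappa$ along $\gamma^\pm$ at $k_j$. The constants in (1.4) are

$$S=\int_{\gamma^++\gamma^-}\xi\,dx,\qquad T=T^++T^-,\qquad \nu=\tfrac14(\nu_1^+-\nu_2^++\nu_2^--\nu_1^-). \tag{2.5}$$

## 3. Magnetic Hamiltonians and regularized traces

Write $H_L(k)=\sum_{p\in\mathbb Z^2}H_{L,p}e^{ip\cdot k}$. The magnetic Hamiltonian acts on $\ell^2(\mathbb Z^2;\mathbb C^{NL})$ by

$$(H_{L,h}u)(q)=\sum_pe^{\frac{ih}2p\wedge q}H_{L,p}\,u(q+p).$$

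The field points along the third lattice vector. Replacing $A$ by $e^{ip\cdot k}A$ describes the same crystal in a slanted field. The density of states is the regularized trace

$$\rho(f)=\operatorname{tr}_{\mathbb C^{NL}}f(H_{L,h})(0,0).$$

Let $P_{\rm per}=H_L^w(x,hD_x)$ be the Weyl quantization of $H_L$. Lift $\Omega$ to $\mathbb R^2$, and take $\chi\in C_c^\infty(\mathbb R^2;[0,1])$, equal to 1 near $\Omega$, whose $2\pi\mathbb Z^2$-translates sum to 1. Then

$$\rho(f)=\frac h{2\pi}\operatorname{tr}\big(\chi^wf(P_{\rm per})\big). \tag{3.1}$$

Indeed, the magnetic translations multiply in the same way as the operators $(e^{ip\cdot k})^w$. For polynomial $f$, both sides are therefore the trace of the zeroth Fourier coefficient of the symbol of $f(P_{\rm per})$. Both sides are continuous in the sup norm of $f$.

Choose a smooth map $\pi:\mathbb R^2\to\mathbb R^2$ with bounded derivatives which is the identity near $\Omega$ and sends the complement of $\Omega$ into a thin collar of $\partial\Omega$. Put $P_L=(H_L\circ\pi)^w(x,hD_x)$.

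For $k$ outside a fixed neighbourhood of the arcs, $H^\pm(k)$ are uniformly invertible. So is $H_L(k)$ for large $L$, as one sees using a partition of unity in $n$ with Lipschitz constant $C/L$. Hence $P_L$ has discrete spectrum in a fixed interval $(-c_0,c_0)$.

The next lemma uses the localization and mollification technique of [HS] and [BZ, §§5–6].

**Lemma 3.1.** *Let $L$ satisfy (1.2), let $c_0$ be small and let $\alpha>0$. For $f\in C^\alpha$ supported in $[-c_0/2,c_0/2]$,*

$$\rho(f)=\frac h{2\pi}\operatorname{tr}f(P_L)+\mathcal O(h^\infty\|f\|_{C^\alpha}).$$

*Proof.* Let $\chi_1\in C_c^\infty(\operatorname{int}\Omega)$ equal 1 near the closed arcs. The operator $P_{\rm per}\chi_1^w-\chi_1^wP_L$ is microlocalized in a compact set where both symbols are invertible. For complex $|E|<c_0$, elliptic parametrices give a holomorphic trace class family $Q(E)$ with

$$P_{\rm per}\chi_1^w-\chi_1^wP_L=(P_{\rm per}-E)Q(E)(P_L-E)+\mathcal O(h^\infty)$$

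in trace norm. Therefore

$$\chi_1^w(P_L-E)^{-1}-(P_{\rm per}-E)^{-1}\chi_1^w=Q(E)+\mathcal O(h^\infty|\operatorname{Im}E|^{-2}).$$

Likewise $(\chi-\chi_1)^w(P_{\rm per}-E)^{-1}$ is holomorphic up to such an error. Normalized eigenfunctions of $P_L$ with energies in $(-c_0,c_0)$ satisfy $\chi_1^wu=u+\mathcal O(h^\infty)$. In particular there are $\mathcal O(L/h)$ of them.

Holomorphic terms do not contribute to the Helffer–Sjöstrand formula

$$f(P)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde f(E)\,(P-E)^{-1}\,d^2E,$$

where $\tilde f$ is an almost analytic extension of $f$. With (3.1), this proves the lemma for smooth $f$ whose derivatives are bounded by powers of $1/h$. For general $f$ we mollify at the scale $h^{N_1}$. This costs $\mathcal O(Lh^{\alpha N_1}\|f\|_{C^\alpha})$, and $N_1$ is arbitrary. ∎

From now on $A,B,V^\pm$ are composed with $\pi$.

## 4. Chiral Landau levels

### 4.1. Rescaling

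We use the variables

$$Y=(y,\eta)=k/\sqrt h,\qquad z=\sqrt h\,n,\qquad\varepsilon=E/\sqrt h.$$

Sums over $n$ carry the weight $\sqrt h$ and are written as integrals in $z$. Symbols are quantized as $a^w(y,D_y)$.

Let $d_0(k)$ be smooth, equal to $|k-k_j|^2$ near $k_j$, positive elsewhere and constant near infinity. Put $d(Y)=(1+d_0(\sqrt hY)/h)^{1/2}$, so that $1\le d\lesssim h^{-1/2}$. Let $S^p$ be the class of operator-valued symbols with $\|\partial^\alpha a\|\lesssim d^{\,p-|\alpha|}$. Let $X^s$ be the Sobolev space for the weight $d^s$, with norm $\|\cdot\|_s$. For functions of $z$ as well, this includes the $L^2$ norm in $z$.

We use the Weyl calculus for the metric $|dY|^2/d^2$, see [H, §§18.4–18.6] and [Le, Chapter 2]. Its bounds are uniform in $h$. If $a\in S^p$, then $a^w:X^{s+p}\to X^s$ is bounded, and we say that $a^w$ has order $p$. If also $\nabla b\in S^{p'-1}$, the symbol $a\#b$ of the product satisfies

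$$a\#b-ab\in S^{p+p'-2},\qquad a\#b-ab-\tfrac1{2i}\{a,b\}\in S^{p+p'-4}. \tag{4.1}$$

These remainders involve only derivatives of $b$. Our Hamiltonians, divided by $\sqrt h$, have gradients in $S^0$. Since $d(y,0)\lesssim d(Y)$, we have $\|d(y,0)^su\|_0\lesssim\|u\|_s$ for $s\ge0$, and the dual inequality for $s\le0$.

Let $W_j$ be the Weyl translation by $k_j/\sqrt h$. We say that $u_h\to U$ *at $k_j$* if $e^{-it_jn}W_j^{-1}u_h$, regarded as a step function of $z$, tends to $U$ as a distribution.

### 4.2. The bulk channels

Let $\pi_j$ be a map like $\pi$, built from a small disc around $k_j$, and put

$$P_j(t)=h^{-1/2}H(\pi_j(\cdot),t)^w.$$

We write $P_j$ for the corresponding difference operator in $n\in\mathbb Z$. Its model at $h=0$ is $P_j^0(s)=\mathfrak h_j(y,D_y,s)$.

**Lemma 4.1.** *Let $\varepsilon$ lie in a compact subinterval of $(-\varepsilon_*,\varepsilon_*)$, and let $h$ be small. Then $P_j(t)-\varepsilon$ has a kernel for exactly one real $t=t_j(E,h)$ modulo $2\pi$, and*

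$$t_j(E,h)=t_j+E/v_j+\mathcal O(h),\qquad\partial_Et_j(E,h)=1/v_j+o(1). \tag{4.2}$$

*The kernel is a line. Let $\varphi_j(n)=e^{it_j(E,h)n}\varphi_j(0)$ be the corresponding solution with current $\operatorname{sgn}v_j$. Then $\varphi_j(0)$ is microlocalized at $k_j$ and bounded in every $X^s$. With a suitable choice of phase, $\varphi_j$ converges at $k_j$ to the analogous model solution $\varphi_j^0$.*

*If $u$ has finite support in $n$ and $g=(P_j-\varepsilon)u$, then*

$$u(z)=\mathcal K_jg(z)+i(\operatorname{sgn}v_j)\,\varphi_j(z)\int_{z'\le z}\langle g(z'),\varphi_j(z')\rangle\,dz'. \tag{4.3}$$

*For some $\delta>0$ and all $|\delta'|\le\delta$, the operator $\mathcal K_j:e^{\delta'z}X^{-1}\to e^{\delta'z}X^0$ is uniformly bounded. Formula (4.3) also holds for the model, when $u\in L^2$ and $g\in L^2$ has compact support in $z$.*

*Proof.* Let $\mathfrak a=(y+\partial_y)/\sqrt2$, and let $\mathsf h_l$ be the Hermite functions. After a translation in phase space, (2.2) turns $G^*(P_j^0(s)-\varepsilon)G$ into

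$$\sqrt2\,b\begin{pmatrix}0&\mathfrak a^*\\ \mathfrak a&0\end{pmatrix}+(c_3s-\varepsilon G_3)\sigma_3-\varepsilon G_0. \tag{4.4}$$

This operator preserves the line through $(\mathsf h_0,0)$, and the planes spanned by $(\mathsf h_l,0)$ and $(0,\mathsf h_{l-1})$ for $l\ge1$. On the $l$-th plane its determinant is

$$\varepsilon^2G_0^2-(c_3s-\varepsilon G_3)^2-2lb^2<0.$$

So the only possible spectrum of $P_j^0(s)$ in $(-\varepsilon_*,\varepsilon_*)$ is the simple eigenvalue $v_js$.

Let $p_j$ be the symbol of $P_j(t)$ for real $t$. By (H1), $q=(p_j-\varepsilon+i)^{-1}\in S^{-1}$. By (4.1), $q^w$ inverts $P_j(t)-\varepsilon$ modulo operators of order $-1$. This remains true if $t$ is given an imaginary part $\mathcal O(\sqrt h)$.

Normalized eigenfunctions $\phi$ with bounded eigenvalues are therefore bounded in every $X^s$, and by ellipticity they are microlocalized at $k_j$. They satisfy $H(k_j,t)\phi=\mathcal O(\sqrt h)$. Hence $s=(t-t_j)/\sqrt h$ is bounded, and subsequences of $W_j^{-1}\phi$ converge strongly to eigenfunctions of $P_j^0(s)$. Conversely, an eigenfunction of $P_j^0(s)$ becomes an $\mathcal O(\sqrt h)$ quasimode after adding a corrector of size $\sqrt h$ with values in $K_j^\perp$.

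In a compact subinterval of $(-\varepsilon_*,\varepsilon_*)$, the spectrum of $P_j(t)$ thus consists of one simple branch $v_js+\mathcal O(\sqrt h)$. Its $s$-derivative is $v_j+o(1)$ by the Hellmann–Feynman formula. This proves the assertions about $t_j(E,h)$ and $\varphi_j$.

The operator $P_j$ is holomorphic in $s$ with uniformly bounded derivative. By analytic perturbation theory, for small $\delta$ the only pole of $(P_j(t)-\varepsilon)^{-1}$ in $|\operatorname{Im}t|\le\delta\sqrt h$ is a simple one at $t_j(E,h)$. On the boundary of this strip the resolvent is bounded on $L^2$, and the parametrix $q^w$ makes it bounded from $X^{-1}$ to $X^0$.

The last term of (4.3) is the Fourier multiplier

$$i(\operatorname{sgn}v_j)\sqrt h\,\big(1-e^{-i(t-t_j(E,h))}\big)^{-1}\varphi_j(0)\langle\cdot,\varphi_j(0)\rangle,$$

which has the same residue. We define $\mathcal K_j$ as the difference. It is holomorphic and bounded in the strip, and Plancherel's theorem gives the estimates. The proof for the model is the same. There $u\in L^2$ forces $(P_j^0(s)-\varepsilon)^{-1}\hat g(s)$ to have no pole. ∎

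## 5. Analysis near a Fermi arc

We treat the top surface and omit the superscript on $\nu_j^+$. The bottom surface is handled in the same way.

### 5.1. Straightening the arc

The flow time and $\lambda^+$ are symplectic coordinates near the closed arc. A symplectic embedding of a neighbourhood of a compact convex set agrees, near that set, with a compactly supported Hamiltonian diffeomorphism [Sc, Appendix A]. We thus obtain such a diffeomorphism $\Psi$ which maps $[0,T^+]\times\{0\}$ onto the closed arc, with $\lambda^+\circ\Psi=\xi$ near that segment.

Let $\mathcal U$ be the propagator of the Weyl quantization of a Hamiltonian generating $\Psi$. We use two standard facts [CR, Chapters 2 and 4]. The first is Egorov's theorem,

$$\mathcal U^{-1}a^w\mathcal U=(a\circ\Psi+\mathcal O(h^2))^w,$$

for symbols $a(k)$ bounded with all derivatives. The second is the propagation of coherent states. If $W_j'$ is the Weyl translation for the point $\Psi^{-1}(k_j)$, then

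$$\mathcal UW_j'\phi=e^{i\Sigma_j/h}W_j\mathcal M_j\phi+o(1)\ \text{ in }L^2,\qquad\Sigma_2-\Sigma_1=\tfrac12\int_{\gamma^+}(\xi\,dx-x\,d\xi). \tag{5.1}$$

Here $\mathcal M_j$ is metaplectic and independent of $h$. The second identity holds because the classical action satisfies $d\Sigma=\Psi^*\varpi-\varpi$, where $\varpi=\frac12(\xi\,dx-x\,d\xi)$ vanishes on the segment.

We conjugate by $\mathcal U$ and use the notation of §4 in the new coordinates. The proof of Lemma 4.1 applies to the conjugated operators without change. Let $\mathcal P$ be the half-space operator divided by $\sqrt h$. Its symbol is

$$\mathcal H(Y)=h^{-1/2}H^+(\Psi(\sqrt hY)),$$

modulo a term $\mathcal O(h^{3/2})$, which lies in $S^{-3}$.

We treat at the same time the *corner operator* at a node,

$$\mathcal P=\mathfrak h_j(y,D_y,D_z)\ \text{ on } z>0,\qquad U|_{z=0}\in\mathbb Cw_j, \tag{5.2}$$

which we call the case $h=0$. Boundary conditions of this form are discussed in [Wi]. For $h=0$ we take $d=(1+|Y|^2)^{1/2}$, and $\mathcal H(Y)$ is the corresponding half-line Dirac operator. Its eigenvalue is described by Lemma 2.1, with $\lambda,\kappa,\tau$ replaced by their differentials. The arc is then the ray $\{\eta=0,\ \varsigma y>0\}$, where $\varsigma=1$ at the initial node and $\varsigma=-1$ at the final one. The mode $\varphi_j^0$ has current $-\varsigma$.

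For $h\ge0$, let $\Gamma$ be the set of $Y$ such that $(y,0)$ lies on the arc, $|\eta|<c\,d(Y)$ and $d(Y)>R_0$. We take $c$ small and then $R_0$ large. By (H1), (H2) and Lemma 2.1:

- in $\Gamma$, the operator $\mathcal H$ has the simple eigenvalue $\eta$, and the rest of its spectrum is at distance $\gtrsim d$ from both $\eta$ and $\varepsilon$;
- where $d>R_0$ and outside the cone of half the aperture, $\|(\mathcal H-\varepsilon)^{-1}\|\lesssim d^{-1}$.

For a normalized eigenvector $e(Y)$, put

$$\mu=\operatorname{Im}(e^*\partial_ye)+\operatorname{Im}\big(\partial_ye^*(\mathcal H-\eta)\partial_\eta e\big). \tag{5.3}$$

This is the usual sum of the Berry connection and the orbital moment [LF].

**Lemma 5.1.** *There is a normalized eigenvector $e$, of class $S^0$ in $\Gamma$, with $\mu=0$ on the arc. For $h=0$ it is*

$$e_j^0=|y|^{-i\nu_j/2}\sqrt{2\kappa}\;e^{(i\tau-\kappa)z}w_j .$$

*As $h\to0$ we have $e\to e_1^0$ near the first node and $e^{-i\beta}e\to e_2^0$ near the second, where*

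$$\beta=\tfrac14(\nu_1-\nu_2)\log h+\mathrm{const}. \tag{5.4}$$

*The convergence is in $L^2_z$ after removing $e^{it_jn}$, locally uniformly in $Y$ with all derivatives.*

*Proof.* We first work in the unscaled variables. Choose a smooth normalized eigenvector $e^\flat$ near the open arc, equal near its ends to $\psi/\|\psi\|$ from (2.4). Let $\mu^\flat$ be the expression (5.3) in these variables, so that $\mu^\flat dx=\mu\,dy$.

By (2.4), $\partial^\alpha e^\flat=\mathcal O(\kappa^{-|\alpha|})$, and

$$\partial\psi=(i\partial\tau-\partial\kappa)\,n\psi+\mathcal O(\|\psi\|),\qquad\langle ne^\flat,e^\flat\rangle=\frac1{2\kappa}+\mathcal O(1).$$

Moreover,

$$(H^+-\lambda)ne^\flat=[H^+,n]e^\flat,\qquad \langle(H^+-\lambda)ne^\flat,ne^\flat\rangle=\tfrac12\langle[n,[H^+,n]]e^\flat,e^\flat\rangle,$$

and both are bounded. So the second term in $\mu^\flat$ is bounded, and $\mu^\flat=\partial_x\tau/2\kappa+\mathcal O(1)$. Near the end $x_j$ of the arc this reads

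$$\mu^\flat=\frac{\nu_j}{2(x-x_j)}+\mathcal O(1).$$

Multiplication by $\exp(-i\int\mu^\flat(x,0)\,dx)$ makes $\mu$ vanish on the arc. Near $x_j$ the primitive equals $\frac12\nu_j\log|x-x_j|+\mathrm{const}+o(1)$. We substitute $x-x_j=\sqrt h\,y$ and normalize the phase at the first node. This gives (5.4), and the convergence follows from (2.4).

For $h=0$ the same computation is exact, because the orbital moment is a multiple of $\langle J_jw_j,w_j\rangle=0$. ∎

The singularity of $\mu^\flat$ is related to the divergent Berry curvature of surface states found in [W+].

### 5.2. Reduction to a scalar equation

Let $r=\chi e^*\in S^0$, where $\chi\in S^0$ is supported in $\Gamma$ and equals 1 near the part of the arc where $d\ge2R_0$. Near each node we use the same $\chi$ for all $h\ge0$.

**Lemma 5.2.** *Let $h\ge0$, $(\mathcal P-\varepsilon)u=F$ and $\omega=r^wu$. Then*

$$\|u-(r^w)^*\omega\|_{s+1}\lesssim\|u\|_s+\|F\|_s, \tag{5.5}$$
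$$\|(D_y-\varepsilon)\omega\|_{s+2}\lesssim\|u\|_s+\|F\|_{s+2}. \tag{5.6}$$

*Proof.* Suppose that $a\in S^p$ satisfies $ae=0$ on the arc for $d\ge2R_0$. We claim that

$$a=a_1(\mathcal H-\varepsilon)+a_2,\qquad a_1,a_2\in S^{p-1}.$$

This is clear where $d$ is bounded and where $\mathcal H-\varepsilon$ is elliptic. In $\Gamma$, put $\Pi=ee^*$. We divide $a(1-\Pi)$ by $\mathcal H-\varepsilon$ using the reduced resolvent, which lies in $S^{-1}$. Taylor's formula gives $a\Pi=a_3\,\eta\Pi$ with $a_3\in S^{p-1}$, and $\eta\Pi=\Pi(\mathcal H-\varepsilon)+\varepsilon\Pi$. A partition of unity proves the claim. By (4.1) it follows that

$$\|a^wu\|_{s-p+1}\lesssim\|u\|_s+\|F\|_s. \tag{5.7}$$

Taking $a=1-r^*r$ gives (5.5).

Next, $r\mathcal H=\eta r$, so modulo $S^{-3}$ we have

$$r\#\mathcal H-\eta\#r=a:=\tfrac1{2i}\big(\{r,\mathcal H\}-\partial_yr\big)\in S^{-1}.$$

Differentiating $\mathcal He=\eta e$ gives

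$$(\partial_y\mathcal H)e=-(\mathcal H-\eta)\partial_ye,\qquad(\partial_\eta\mathcal H)e=e-(\mathcal H-\eta)\partial_\eta e.$$

Hence $ae=\mu$ where $\chi=1$, and this vanishes on the arc. Since $(D_y-\varepsilon)\omega=r^wF-a^wu$ modulo an operator of order $-3$ applied to $u$, (5.7) gives (5.6). ∎

### 5.3. The corner problem

Fix a smooth function $\theta(z)$ equal to 0 for $z\le1$ and to 1 for $z\ge2$. A *scattering solution* with amplitude $a\in\mathbb C$ is a solution of $(\mathcal P-\varepsilon)U=0$, for the operator (5.2), of the form

$$U=a\theta\varphi_j^0+\tilde U,\qquad\tilde U\in X^{-1}.$$

Let $\mathcal E$ be the set of $\varepsilon\in(-\varepsilon_*,\varepsilon_*)$ for which one of the four corner problems has a nonzero $L^2$ solution.

**Proposition 5.3.** *Let $U$ be a scattering solution and $\omega=r^w\tilde U$. Then the limit*

$$\omega_\infty=\lim_{\varsigma y\to\infty}e^{-i\varepsilon y}\omega(y)$$

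*exists, and $|\omega_\infty|=|a|$. If $a=0$, then $U\in L^2$. The set $\mathcal E$ has no accumulation point in $(-\varepsilon_*,\varepsilon_*)$.*

*Proof.* We have $(\mathcal P-\varepsilon)\tilde U=F:=-a[\mathcal P,\theta]\varphi_j^0$, and $F$ lies in every $X^s$. By (5.6) with $s=-1$,

$$(1+|y|)\,\partial_y(e^{-i\varepsilon y}\omega)\in L^2.$$

So $e^{-i\varepsilon y}\omega$ has limits at $\pm\infty$. By Hardy's inequality it differs from them by an $L^2$ function on each half-line. The limit on the side opposite to the arc is 0, because $r$ is supported in $\Gamma$.

Now apply (5.5). Taylor expansion of $r^*$ at $\eta=0$, with $\partial_\eta r^*=\mathcal O((1+|y|)^{-1})$, gives

$$\tilde U-\omega_\infty e^{i\varepsilon y}e_j^0(y,0)\,\mathbf 1_{\varsigma y>1}\in L^2. \tag{5.8}$$

Let $\zeta\in C_c^\infty(\mathbb R)$ be real and equal to 1 near 0, and put $\zeta_R=\zeta(y/R)$. Green's formula gives

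$$i\langle\zeta_R\tilde U,F\rangle-i\langle F,\zeta_R\tilde U\rangle=\langle\zeta_R'(\partial_\eta\mathcal H)\tilde U,\tilde U\rangle.$$

Since $e^*(\partial_\eta\mathcal H)e=1$, (5.8) shows that the right side tends to $-\varsigma|\omega_\infty|^2$ as $R\to\infty$. The left side tends to $-2\operatorname{Im}\langle\tilde U,F\rangle$. A second integration by parts gives

$$\langle\tilde U,F\rangle=-\bar a\langle F,\theta\varphi_j^0\rangle=|a|^2\langle[\mathcal P,\theta]\varphi_j^0,\theta\varphi_j^0\rangle=\tfrac i2\varsigma|a|^2.$$

Hence $|\omega_\infty|=|a|$. If $a=0$, both limits of $e^{-i\varepsilon y}\omega$ vanish. Hardy's inequality and Lemma 5.2 then give

$$\|U\|_0\lesssim\|U\|_{-1}. \tag{5.9}$$

Suppose that one corner had infinitely many eigenvalues in a compact subinterval. Its normalized eigenfunctions $U_l$ are orthogonal, so they tend weakly to 0. The equation bounds $\partial_zU_l$ in $X^{-1}$, and (4.3) applied to $\theta U_l$ bounds $e^{\delta z}U_l$ in $X^0$. The sequence is therefore precompact in $X^{-1}$, and $\|U_l\|_{-1}\to0$. This contradicts (5.9). ∎

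The next lemma connects the lattice problem with the corner problem.

**Lemma 5.4.** *Let $h\to0$, $\varepsilon\to\varepsilon_0$ and $(\mathcal P-\varepsilon)u_h=F_h$. Assume that $\|u_h\|_{-1}+\|F_h\|_0$ is bounded, that $F_h\to F^j$ at $k_j$, and that*

$$\lim_{R\to\infty}\limsup_{h\to0}\|\mathbf 1_{z>R}u_h\|_{-1}=0.$$

*Then along a subsequence $u_h\to U^j\in X^{-1}$ at $k_j$. The limit solves $(\mathcal P-\varepsilon_0)U^j=F^j$ for the operator (5.2), including its boundary condition. If $U^1=U^2=0$, then $\|u_h\|_s\to0$ for every $s<-1$.*

*Proof.* After a gauge transformation we may take $t_j=0$. Fix $\chi_0\in C_c^\infty(\mathbb R^2)$, and let $u'$ be $\chi_0^w$ applied to $u_h$ translated to the node. We scale $u'$ so that it is bounded in the unweighted space $\ell^2(\mathbb N;L^2)$. The equation gives $g:=H^+(k_j)u'=\mathcal O(\sqrt h)$.

By (H2), the spectral projection of $H^+(k_j)$ on $[-\delta,\delta]$ tends strongly to 0 as $\delta\to0$. Its product with the finite rank projection on the first layer therefore tends to 0 in norm. It follows that $u_1'\to0$.

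Extend $u'$ by zero to $\mathbb Z$. This adds a source $o(1)$ at $n=0,1$. If $\Pi_j$ is the projection on $K_j$, then

$$H(k_j,t)^{-1}-i(e^{it}-1)^{-1}J_j^{-1}\Pi_j$$

is analytic on the circle. Hence $u'=u''+o(1)$ in $\ell^2$, where $u''$ has values in $K_j$ and $u''_{n+1}-u_n''=iJ_j^{-1}\Pi_jg_n$ for $n\ge2$.

Thus $u''$ satisfies an $H^1$ bound in the variable $z$. Together with the compactness of $\chi_0^w$ and the decay assumption, this makes $u'$ precompact in $L^2$. The region $d\ge R$ contributes $\mathcal O(R^{s+1})$ to $\|u_h\|_s$. We obtain $K_j$-valued limits, and the last assertion follows.

To identify the limit, test the equation against $\phi(y)\zeta(z)w$, where $w\in K_j$, $\phi$ is a Schwartz function and $\zeta\in C_c^\infty(0,\infty)$. This gives the equation in $z>0$. Then test against $\phi(y)\zeta(z)\psi_n(k_j)$, with $\psi$ from (2.4) and $\zeta=1$ near 0. Since $H^+(k_j)\psi(k_j)=0$, we can again pass to the limit, and we get $\langle J_jU^j|_{z=0},w_j\rangle=0$. This is the boundary condition in (5.2). ∎

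## 6. Density of states

To close the orbit we insert a source in one of the bulk channels. Put

$$n_0=\lfloor L/2\rfloor,\qquad F_E=[P_2,\mathbf 1_{n>n_0}]\varphi_2,$$

and consider the equation

$$(h^{-1/2}P_L-\varepsilon)u=cF_E,\qquad c\in\mathbb C. \tag{6.1}$$

It has a nonzero solution for every small $E$. We can take $c=0$ if $E$ is an eigenvalue, and $c=1$ otherwise.

**Proposition 6.1.** *There is a continuous real function $\Theta$ on $(-\varepsilon_*,\varepsilon_*)\setminus\mathcal E$ with the following property. Let $\varepsilon$ lie in a compact subset of that set, let $L$ satisfy (1.2), and let $\Phi$ be given by (1.4). For small $h$ and every nonzero solution of (6.1), there is $a\neq0$ with $|c|\lesssim|a|$ such that*

$$a=e^{i\Phi(E)}(a+c)+o(|a|),\qquad\langle u,F_E\rangle=ia+\mathcal O(|c|+h^\infty|a|). \tag{6.2}$$

*The errors are uniform as $h\to0$.*

*Proof.* Let $z_L=\sqrt h\,(L+1)$ and

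$$\mathcal N=|c|+\|\mathbf 1_{z\le3}u\|_{-1}+\|\mathbf 1_{z\ge z_L-3}u\|_{-1}.$$

Each of the two norms is taken in the straightened coordinates of its own surface.

**Step 1: the bulk.** The function $u'=u-c\mathbf 1_{n>n_0}\varphi_2$ solves the homogeneous equation for $1<n<L$, up to $\mathcal O(h^\infty|c|)$.

Away from $k_1$ and $k_2$, the bulk operator has a microlocal parametrix which is holomorphic in a fixed strip in $t$. Its kernel therefore decays exponentially in $n$. So for $\frac12\le z\le z_L-\frac12$, the function $u'$ is microlocalized at the nodes, up to $\mathcal O(h^\infty)(\|u\|_0+|c|)$.

Let $\chi_j(k)$ equal 1 near $k_j$ and be supported where $\pi_j$ is the identity. Put $\theta_L(z)=\theta(z)\theta(z_L-z)$. Up to the same error,

$$(P_j-\varepsilon)\theta_L\chi_j^wu'=[P_j,\theta_L]\chi_j^wu'.$$

The right side is supported within distance 3 of the two surfaces, and its $X^{-1}$ norm is $\mathcal O(\mathcal N)$.

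Formula (4.3) first gives $\|u\|_0\lesssim h^{-C}\mathcal N$, so we may normalize $\mathcal N=1$. It then gives, for $2\le z\le z_L-2$,

$$u=a_1\varphi_1+(a_2+c\mathbf 1_{n>n_0})\varphi_2+R^++R^-+\mathcal O(h^\infty), \tag{6.3}$$

where

$$|a_j|+\|e^{\delta z}R^+\|_0+\|e^{\delta(z_L-z)}R^-\|_0\lesssim1.$$

By (1.2), $R^\pm=\mathcal O(h^\infty)$ for $L/5\le n\le4L/5$.

We take $a=a_2$. The normalization of the current means that $\langle\varphi_2,F_E\rangle=i$. Also $\langle\varphi_1,F_E\rangle=\mathcal O(h^\infty)$ and $\langle\mathbf 1_{n>n_0}\varphi_2,F_E\rangle=\mathcal O(1)$. The second formula in (6.2) will follow once we know that $|a|\gtrsim1$.

**Step 2: the arcs.** It suffices to consider a sequence with $h\to0$ and $\varepsilon\to\varepsilon_0\notin\mathcal E$, and we pass to subsequences freely. Put

$$\tilde u=\mathbf 1_{n\le L/4}\big(u-\theta(a_1\varphi_1+a_2\varphi_2)\big).$$

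In the straightened coordinates of the top surface,

$$(\mathcal P-\varepsilon)\tilde u=F:=-\sum_ja_j[\mathcal P,\theta]\varphi_j+\mathcal O(h^\infty).$$

By (6.3), Lemma 5.4 applies. Hence $u$ converges at each node to a scattering solution. By (5.1), its amplitude relative to $\mathcal M_j^{-1}\varphi_j^0$ is $\lim a_je^{-i\Sigma_j/h}$. Let $\omega_\infty^j$ be the number attached to this solution by Proposition 5.3.

Let $\omega=r^w\tilde u$. By (5.6), $d(y,0)(D_y-\varepsilon)\omega$ is bounded in $L^2$. Thus $e^{-i\varepsilon y}\omega(y)$ varies by $\mathcal O(R^{-1/2})$ on the interval $R\le y\le T^+/\sqrt h-R$.

Near the nodes, $\omega$ is bounded in $H^1_{\rm loc}$. By Lemma 5.1, $\omega$ near the first node and $e^{i\beta}\omega$ near the second converge locally uniformly to the corresponding functions of the corner problems. Letting first $h\to0$ and then $R\to\infty$, we obtain

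$$\omega_\infty^2=e^{i(ET^+/h+\beta)}\omega_\infty^1+o(1). \tag{6.4}$$

Proposition 5.3 now shows that $\lim|a_1|=\lim|a_2|$.

The same argument applies at the bottom, with depth $L+1-n$ and amplitudes

$$a_1e^{i(L+1)t_1(E,h)},\qquad(a_2+c)e^{i(L+1)t_2(E,h)}. \tag{6.5}$$

So $|a_1|$, $|a_2|$ and $|a_2+c|$ have a common limit.

**Step 3: the common limit is not zero.** Suppose that it is. Then $c\to0$ and $\|F\|_1\to0$. The corner limits have amplitude 0, so they lie in $L^2$, and they vanish because $\varepsilon_0\notin\mathcal E$.

Lemma 5.4 gives $\|\tilde u\|_{-5/4}\to0$. By (5.6),

$$d(y,0)^{3/4}(D_y-\varepsilon)\omega\to0\quad\text{in }L^2.$$

Outside the interval $-1<\sqrt h\,y<T^++1$, the function $\omega$ is $\mathcal O(h^\infty)$ in $H^1$. On that interval $d(y,0)^{-3/4}$ is bounded in $L^2$. Integration gives $\sup|\omega|\to0$, and hence $\|\omega\|_{-1}\to0$.

Now (5.5) with $s=-2$ yields $\|\tilde u\|_{-1}\to0$. The same holds at the bottom. So $\mathcal N\to0$, a contradiction.

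**Step 4: the phase.** Steps 2 and 3 show that each corner has a scattering solution with nonzero amplitude at every $\varepsilon_0\notin\mathcal E$. By Proposition 5.3 it is unique up to a factor. The ratio of $\omega_\infty$ to the amplitude is therefore a unimodular number $\varrho_j^\pm(\varepsilon_0)$ depending only on the corner and on $\varepsilon_0$. So (6.4) becomes

$$a_2=a_1\,\frac{\varrho_1^+}{\varrho_2^+}\exp i\Big(\frac{\Sigma_2-\Sigma_1+ET^+}h+\beta\Big)+o(1).$$

We multiply this by the analogous relation between the amplitudes (6.5). The two actions add up to $S$, and the two logarithms add up to $\nu\log h$. This gives the first formula in (6.2), with $\Theta(\varepsilon_0)$ in place of $\Theta(\varepsilon)$, where

$$e^{i\Theta}=C\,\frac{\varrho_1^+\varrho_2^-}{\varrho_2^+\varrho_1^-} \tag{6.6}$$

and $C$ is a unimodular constant.

It remains to prove continuity. Let $\varepsilon_l\to\varepsilon_0$. Choose $h_l\to0$ so fast that, for nonzero solutions of (6.1) at $(h_l,\varepsilon_l)$, the formula holds with $\Theta(\varepsilon_l)$ and an error tending to 0. It also holds along this sequence with $\Theta(\varepsilon_0)$. Hence $e^{i\Theta(\varepsilon_l)}\to e^{i\Theta(\varepsilon_0)}$. ∎

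We can now prove the main result.

**Theorem 1.** *Assume (H1)–(H3). Let $\mathcal E$ be the discrete set of Proposition 5.3. Let $I\subset(-\varepsilon_*,\varepsilon_*)\setminus\mathcal E$ be a compact interval, $I_0$ a compact subinterval of its interior, and $\alpha>0$. Let $L$ satisfy (1.2), and let $\Phi$ be given by (1.4), (2.5) and (4.2).*

*For small $h$ there are energies $E_m$, one for each integer $m$ with $2\pi m\in\Phi(\sqrt hI)$, such that*

$$\Phi(E_m)=2\pi m+o(1),$$

*and for every $f\in C^\alpha$ supported in $\sqrt hI_0$,*

$$\rho(f)=\frac h{2\pi}\sum_mf(E_m)+\mathcal O(h^\infty\|f\|_{C^\alpha}).$$

*The errors are uniform in $m$ and $L$.*

*Proof.* We apply Proposition 6.1 on a slightly larger interval. By Lemma 3.1, it suffices to locate and count the eigenvalues of $P_L$.

For an eigenfunction $u$, (6.2) with $c=0$ gives $e^{i\Phi(E)}=1+o(1)$ and $\langle u,F_E\rangle\neq0$. In particular every eigenvalue is simple.

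Away from the eigenvalues, put

$$Q(E)=\langle(h^{-1/2}P_L-\varepsilon)^{-1}F_E,F_E\rangle.$$

This function is real and continuous. It tends to $+\infty$ as $E$ approaches an eigenvalue from the left, and to $-\infty$ from the right. By (6.2) with $c=1$,

$$Q=ia\,(1+o(1))+\mathcal O(1),\qquad(1-e^{i\Phi}+o(1))\,a=e^{i\Phi}. \tag{6.7}$$

By (4.2), the function $\Phi(E)-\Theta(E/\sqrt h)$ has derivative at least $T/h$. A bounded change of $\Phi$ thus changes $\varepsilon$ by $\mathcal O(\sqrt h)$ and $\Theta$ by $o(1)$. Fix a small $\delta_0>0$. For each $m$ there is then an interval $[E^-,E^+]$ with $\Phi(E^\pm)=2\pi m\pm\delta_0$, on which $|\Phi-2\pi m|\le\delta_0+o(1)$.

If $\delta_0$ is small, and $h$ is small in terms of $\delta_0$, then (6.7) shows that

$$Q\ne0\ \text{ on }[E^-,E^+],\qquad Q(E^\pm)=\mp\delta_0^{-1}+\mathcal O(1).$$

Since $Q$ changes sign without vanishing, the interval contains an eigenvalue. It cannot contain two, because $Q$ would vanish between consecutive ones. Every eigenvalue in $\sqrt hI_0$ lies in one of these intervals. ∎

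## 7. Magnetic oscillations

Theorem 1 and (4.2) give the level spacing

$$E_{m+1}-E_m=\frac{2\pi+o(1)}{L/|v_1|+L/|v_2|+T/h}.$$

The denominator is the classical period of the Weyl orbit. For $|v_j|=v$ and $T=2k_0/v$, this is the spacing $\pi v/(L+k_0/h)$ of [PKV, (2)].

If $L=o(1/h)$, we may replace $t_j(E,h)$ by $t_j+E/v_j$ in (1.4). If also $0\notin\mathcal E$, a level can lie at the nodal energy only when

$$\frac Sh+\nu\log h+L(t_2-t_1)+\Theta(0)\in2\pi\mathbb Z+o(1).$$

### 7.1. Aligned cones

We call a cone *aligned* with the field if $\det\mathfrak h_j(k,t)$ is even in $t$. Equivalently, $c_1=c_2=0$ in (2.2). For $|s|<\sqrt2$, define

$$\vartheta(s)=\lim_{l\to\infty}\Big(\sum_{p=1}^l\arcsin\frac s{\sqrt{2p}}-s\sqrt{2l}\Big)=\frac{\zeta(\frac12)}{\sqrt2}\,s+\mathcal O(s^3),$$

where $\zeta(\frac12)$ is the value of the Riemann zeta function.

**Theorem 2.** *If both cones are aligned, then $\nu=0$ and $\mathcal E=\emptyset$. If in addition $\operatorname{tr}\mathfrak h_j=0$ for $j=1,2$, then*

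$$\Theta(\varepsilon)=\Theta_0+\Theta_2\varepsilon^2+2\vartheta(\varepsilon/b_1)+2\vartheta(\varepsilon/b_2),$$

*where $b_j$ is the constant $b$ of (2.2) at the $j$-th node, and $\Theta_0,\Theta_2$ are constants.*

*Proof.* Let $k$ be tangent to an arc at a node. The eigenvalues of $-J_j^{-1}\mathfrak h_j(k,0)$ are, up to sign, $d\tau(k)\pm i\,d\kappa(k)$. Alignment means that this matrix has trace zero. So $\nu_j^\pm=0$.

Since $c_1=c_2=0$, the translation leading to (4.4) does not depend on $s$. The corner equation therefore splits over the invariant line and planes of (4.4).

For a scattering solution, let $p_l$ and $q_l$ be the coefficients of $(\mathsf h_l,0)$ and $(0,\mathsf h_{l-1})$ at $z=0$. On each plane the solution decays and has zero current, so $|p_l|=|q_l|$. The boundary condition gives $|q_l|=|p_{l-1}|$. An $L^2$ solution has $p_0=0$, and hence vanishes. Thus $\mathcal E=\emptyset$.

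Suppose now that $\operatorname{tr}\mathfrak h_j=0$. Then $G$ can be taken unitary. After a rotation and a rescaling of $z$, the corner equation becomes

$$(\sigma_1y+\sigma_2D_y-\varsigma\sigma_3D_z)U=sU,\qquad U|_{z=0}\in\mathbb C(1,i),\qquad s=\varepsilon/b_j.$$

These coordinates differ from the straightened ones by a dilation and a shear $e^{icD_y^2}$. By (5.8), this changes $\omega_\infty$ only by a constant factor and a factor $e^{ic'\varepsilon^2}$.

On the $l$-th plane the decaying solution is proportional to $e^{-z\sqrt{2l-s^2}}$. Together with the boundary condition $q_l=ip_{l-1}$, this gives

$$p_l=\varsigma\,p_{l-1}\exp\big(i\varsigma\arcsin(s/\sqrt{2l})\big).$$

Let $\tilde U_s$ correspond to the solution with $p_0=1$, and put $\Lambda=(y^2+D_y^2)^{1/2}$. The component of $\tilde U_s$ in the $l$-th plane has norm $\mathcal O(l^{-1/4})$. By the recursion, the corresponding component of

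$$e^{-i\varsigma s\Lambda}\tilde U_s-e^{i\varsigma\vartheta(s)}\tilde U_0 \tag{7.1}$$

has norm $o(l^{-1/4})$.

Take $\phi\in C_c^\infty(\{\varsigma y>0\})$, real and of integral 1, and put $u_R=\phi(y/R)\,e_j^0(y,0)$. Then $\|\Lambda^pu_R\|=\mathcal O(R^{p+1/2})$. By the Cauchy–Schwarz inequality, the pairing of (7.1) with $u_R$ is $o(R)$.

The symbol of $\Lambda$ is $|Y|$ modulo $S^{-1}$ for large $Y$. Duhamel's formula therefore gives

$$e^{i\varsigma s\Lambda}u_R=e^{isy}u_R+\mathcal O(R^{-1/2})\quad\text{in }L^2,$$

with an error $\mathcal O(R^{1/2})$ in $X^1$. By (5.8), the pairing of (7.1) with $u_R$ is then

$$R\big(\omega_\infty(s)-e^{i\varsigma\vartheta(s)}\omega_\infty(0)\big)+o(R).$$

Hence $\omega_\infty(s)=e^{i\varsigma\vartheta(s)}\omega_\infty(0)$. Inserting this in (6.6) at the four corners gives the formula for $\Theta$. ∎

For isotropic cones of velocity $v$ and $T=2k_0/v$, the part of $TE/h+\Theta(E/\sqrt h)$ linear in $E$ is

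$$\frac{2E}{vh}\Big(k_0+\sqrt2\,\zeta(\tfrac12)\sqrt h\Big).$$

Each arc is thus effectively shortened by $-\sqrt2\,\zeta(\frac12)\sqrt h$. This identifies the constant left undetermined in [PKV].

### 7.2. A slanted field

Let $\ell\in\mathbb Z$ and $0\le\delta<1/\sqrt2$. Put $M=2-\cos x-\cos\xi$, take $V^\pm=0$, and let

$$H(k,t)=\begin{pmatrix}\delta\cos x+\sin\xi&M-e^{-i(t-\ell x)}\\ M-e^{i(t-\ell x)}&\delta\cos x-\sin\xi\end{pmatrix}.$$

Changing $\ell$ changes the direction of the field and leaves the crystal the same. We have

$$-\det H\ge\sin^2\xi+(1-M)^2-\delta^2\cos^2x,\qquad\cos^2x\le2\big(\sin^2\xi+(1-M)^2\big).$$

So the only nodes are at $k=(\mp\pi/2,0)$, $t=\ell x$. There

$$\det\mathfrak h_j=-\xi^2-(1-\delta^2)x^2-(t-\ell x)^2,$$

and (H1) holds.

Each half-space operator is unitarily equivalent to a scalar Jacobi matrix of period two. Such a matrix has at most one eigenvalue in its gap, namely the Dirichlet eigenvalue. It is present exactly when $M<1$, and then

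$$\lambda^\pm=\delta\cos x\pm\sin\xi,\qquad e^{i\tau-\kappa}=Me^{\pm i\ell x}.$$

The arcs are $\xi=\mp\arcsin(\delta\cos x)$ with $|x|<\pi/2$, so (H2) and (H3) hold.

Along both arcs, $d\kappa=dx$ at $k_1=(-\pi/2,0)$ and $d\kappa=-dx$ at $k_2$. Hence $\nu_1^+=\nu_2^-=\ell$ and $\nu_2^+=\nu_1^-=-\ell$. From (2.5) we obtain

$$S=-2\int_{-\pi/2}^{\pi/2}\arcsin(\delta\cos x)\,dx,\qquad\nu=\ell.$$

For $\ell\ne0$, the phase $\nu\log h$ takes every value modulo $2\pi$ as $h\to0$. Therefore (1.1) fails for every constant $\gamma$, and it still fails if $\gamma$ is allowed to be a continuous function of $E/\sqrt h$.

**Remark.** We do not know whether $\mathcal E$ can be nonempty for cones that are not aligned. Energies above the first non-chiral Landau band, where several bulk channels are open, are not treated here.
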